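# Selection of front speeds in axially symmetric Landau-Lifshitz-Gilbert-Slonczewski equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a magnetic domain is invaded under the one-dimensional Landau-Lifshitz-Gilbert-Slonczewski equation. In an easy-axis nanowire the precessing domain wall is proved to be nonlinearly stable up to an explicit critical field, which exceeds the stability threshold of the invaded domain. If the field is at least twice the anisotropy, an open and dense set of steep initial data of arbitrary size propagates at the linear spreading speed, with the predicted frequency and universal logarithmic shifts of position and phase. For large damping this holds for every field above the critical one. The strong field result extends to non-variational spin torque and to easy-plane anisotropy. The main tool is an exact weighted balance law, which replaces the comparison principle. We also construct bound states of walls that, for small damping, outrun the single wall.

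## 1 Introduction

We study the initial value problem for the axially symmetric Landau-Lifshitz-Gilbert-Slonczewski equation

$$
\partial_t m=m\times\Big[\alpha\partial_t m-\partial_x^2m+(\mu m_3-h)e_3+\frac{\beta}{1+c_{\rm cp}m_3}\,m\times e_3\Big]. \tag{1}
$$

Here $m(x,t)\in\mathbb S^2$ is the magnetization, $\alpha>0$ the damping, $\mu$ the anisotropy, $h$ the field, $\beta$ the current and $c_{\rm cp}\in(-1,1)$ the polarization.

Melcher and Rademacher [15] showed that (1) has fronts with a continuum of speeds for fixed parameters. This raises the question of which speed the dynamics selects. We consider *steep* data, which approach $e_3$ quickly as $x\to+\infty$, for instance by being equal to $e_3$ for large $x$. We follow the front position

$$X_\delta(t)=\sup\{x:|m(x,t)-e_3|\ge\delta\}.$$

Invasion of $-e_3$ is covered by reversing the signs of $h,\beta,c_{\rm cp}$.

By the *nanowire case* we mean $c_{\rm cp}=0$ and $\mu<0$, scaled so that $\mu=-1$. The driving field is then $H=\beta/\alpha-h$. The wall $m_{\rm w}=(\operatorname{sech}x,0,\tanh x)$ translates and precesses rigidly [8, 15], with

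$$s_{\rm w}=\frac{\alpha H}{1+\alpha^2},\qquad \Omega_{\rm w}=\frac{h+\alpha\beta}{1+\alpha^2}. \tag{2}$$

For general parameters put $\rho(n)=\mu n-h+\beta/(\alpha(1+c_{\rm cp}n))$. The state $e_3$ is unstable if $\rho(1)>0$, which for nanowires means $H>1$. Its linear spreading speed and frequency are

$$s_*=2\sqrt{\frac{\rho(1)}{1+\alpha^2}},\qquad \Omega_*=\frac{\beta}{\alpha(1+c_{\rm cp})}-\frac{s_*^2}{2}. \tag{3}$$

Linear analysis and simulations [9, 16] predict that nanowires select

$$s_{\rm w}\ \text{ for }H<H_*,\qquad s_*\ \text{ for }H>H_*,\qquad H_*=\frac{2\sqrt{1+\alpha^2}}{1+\sqrt{1+\alpha^2}}\in(1,2). \tag{4}$$

In informal terms, we prove the following.

**Precessing walls.** (Theorems 1, 2) For every damping and $0\le H<H_*$, the wall is exponentially stable in a norm that admits steep data. For $0<H\le2$, no steep datum propagates faster than $H/\sqrt{1+\alpha^2}$. For large damping and $H<H_*$, every steep datum either converges to a wall or propagates strictly more slowly.

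**Pulled fronts.** (Theorem 3, the main result) For every damping and $H\ge2$, an open and dense set of steep data satisfies

$$X_\delta(t)=s_*t-\frac{3}{\alpha s_*}\log t+O(1),$$

and the leading edge precesses with frequency $\Omega_*$. The upper bound holds for all steep data. The constant 2 is the best possible one that is independent of $\alpha$. For large damping the result holds for all $H>H_*$, so the transition occurs exactly as in (4). It also holds for arbitrary $\alpha,\mu,\beta,c_{\rm cp}$ under an explicit condition that all strong fields satisfy.

**Bound states of walls.** (Theorem 4) For odd $N$ and small $H$, there are coherent structures made of $N$ walls, with speed close to $N\alpha H/(1+N^2\alpha^2)$. So for $\alpha^2<1/3$, the law (4) is not an upper bound for all steep data.

For moderate or small damping, selection in the window $H_*<H<2$ remains open, and we do not treat $H=H_*$. Theorem 3 describes the position and the leading edge of the front. It does not assert convergence of the profile further back.

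Section 2 reviews the equation and earlier work and derives the balance law. Walls are treated in §3, pulled fronts in §4 and bound states in §5.

## 2 Review of the equation and its geometric form

We let $\mathrm i$ act on tangent vectors at $m$ as $m\times$. We write $D$ and $D_t$ for the tangential parts of $\partial_x$ and $\partial_t$. Both commute with $\mathrm i$, and $D_tm_x=Dm_t$. A dot denotes the real scalar product. Set

$$n=m_3,\quad u=1-n=\tfrac12|m-e_3|^2,\quad U=m_1+\mathrm im_2,\quad Y=nm-e_3,$$

$$\sigma=\alpha+\mathrm i,\qquad a=\operatorname{Re}\sigma^{-1}=\frac{\alpha}{1+\alpha^2}.$$

Then (1) reads

$$\sigma m_t=Dm_x+g(n)Y,\qquad g(n)=\mu n-h+\frac{\mathrm i\beta}{1+c_{\rm cp}n}, \tag{5}$$

and $\operatorname{Re}(g/\sigma)=a\rho$. The field $\mathrm iY=e_3\times m$ generates the rotations $\mathcal R_\varphi$ about $e_3$. We have

$$DY=nm_x,\qquad u_x=Y\cdot m_x,\qquad |Y|^2=|U|^2=1-n^2\le2u, \tag{6}$$

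and the first two identities also hold for time derivatives. The letters $c,C$ denote positive constants.

**Related work.** Nonlinear stability of the wall between two stable domains is due to Carbou and Labbé [4], Jizzini [12], and Côte and Ignat [5]. For an unstable domain, Goussev, Robbins, Slastikov and Vasylkevych [9] derived (3) formally. Rademacher and Siemer [16] derived it from the absolute spectrum and observed (4) numerically. We know of no earlier nonlinear selection result for (1) with an unstable domain.

For the scalar KPP equation the logarithmic delay is Bramson's theorem [3]. Its universality, including the phase shift, was predicted in the work reviewed by van Saarloos [17]. Without a comparison principle, Avery and Scheel [2] proved it for data close to a front whose existence and spectral stability are assumed. We need no such front.

Several ideas below are borrowed. Exponentially weighted energies go back to Fife and McLeod [6]; see also [7]. The defect $\psi$ of §2.1 and its covariant equation appear, without damping and field, in Li, Wang and Zhao [13], and for equivariant maps in [10]. Its scalar analogue is the shape defect function of An, Henderson and Ryzhik [1]. The Dirichlet problem in a logarithmically shifted frame comes from [11].

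**Well-posedness.** All initial data are smooth maps into $\mathbb S^2$ with bounded derivatives of every order.

**Lemma 1.** *The solution is global, and its derivatives are bounded on each strip $\mathbb R\times[0,T]$. Convergence of data in $C^3(\mathbb R)$ implies uniform convergence of $m$ and $m_x$ on these strips.*

**Proof.** Multiplying (5) by $\bar\sigma$ gives the strongly parabolic quasilinear system

$$(1+\alpha^2)m_t=\alpha m_{xx}-\partial_x(m\times m_x)+\alpha|m_x|^2m+\bar\sigma g(n)Y. \tag{7}$$

The standard theory in Hölder spaces [14] gives local existence, regularity, continuous dependence, and continuation as long as the $C^{1,1/2}$ norm is bounded.

We have $\frac12\partial_t|m_x|^2=\partial_x(m_x\cdot m_t)-Dm_x\cdot m_t$. For a weight with $|\omega_x|\le\eta\omega$, equation (5) and Young's inequality therefore give

$$\int\omega\,\partial_t|m_x|^2+a\int\omega|Dm_x|^2\le C\int\omega\,(\eta^2|m_x|^2+u). \tag{8}$$

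Taking translates of $\operatorname{sech}x$ for $\omega$ bounds $m_x$ in $L^2$ on all unit intervals, uniformly on $[0,T]$.

Next, $v=Dm_x$ satisfies $D_tv=D^2m_t+O(|m_x|^2|m_t|)$, so

$$\frac{d}{dt}\int\omega|v|^2+a\int\omega|Dv|^2\le C\int\omega(1+|m_x|^2)(1+|v|^2).$$

Sobolev's inequality on unit intervals bounds $\int\omega|m_x|^2|v|^2$ by $C_T\int\omega(|v|^2+|v||Dv|)$. Gronwall's lemma now bounds $v$ in $L^2$ on unit intervals. This bounds $m_x$ uniformly, and then $m_{xx}=v-|m_x|^2m$ in $L^2$ on unit intervals. The $C^{1,1/2}$ bound follows. ∎

The difference of two solutions solves a linear parabolic system with bounded smooth coefficients. If it starts in an exponentially weighted $H^1$ space, it is therefore continuous in that space and locally square integrable in time in the weighted $H^2$ space. This justifies the integrations by parts below.

**Steep data.** With a speed $s$ we always associate

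$$\lambda=\sigma s/2,\qquad \kappa=\operatorname{Re}\lambda=\alpha s/2.$$

For $s>0$, let $\mathcal M_s$ be the set of data with $\|m_0-e_3\|_{\mathcal M}<\infty$, with the metric given by

$$\|v\|_{\mathcal M}=\|v\|_{C^3(\mathbb R)}+\sum_{k\ge0}(1+k)e^{\kappa k}\|v\|_{C^1[k,k+1]}.$$

No limit at $-\infty$ is required.

### 2.1 The defect and its balance law

For $\nu\in\{0,1\}$, $s\ge0$ and $p\in\mathbb R$ define

$$\psi=m_x+\nu Y,\qquad \phi=e^{\lambda(x-st)}\psi,\qquad f=D\phi+\nu(p-n)\phi.$$

In the nanowire case we take $\nu=1$ unless stated otherwise. Then $\psi\equiv0$ exactly for $\pm e_3$ and for the translates and rotations of $m_{\rm w}$, all of which we call walls. By (6), for constant $\zeta\in\mathbb C$,

$$\partial_x(Y\cdot\zeta\psi)=(\operatorname{Re}\zeta)\,n|\psi|^2+Y\cdot\zeta(D-\nu n)\psi. \tag{9}$$

**Lemma 2.** *In the nanowire case,*

$$\tfrac12(\partial_t+s\partial_x)|\phi|^2=\partial_x(\phi\cdot\sigma^{-1}D\phi)-a|D\phi|^2-a\big(|\lambda|^2+1-Hn-Y\cdot\psi\big)|\phi|^2, \tag{10}$$

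*and equivalently, for every $p$,*

$$\tfrac12(\partial_t+s\partial_x)|\phi|^2=\partial_x(\phi\cdot\sigma^{-1}f)-a|f|^2-a\big(|\lambda|^2-p^2+(2p-H)n\big)|\phi|^2. \tag{11}$$

The last coefficient in (11) contains no derivative of $m$. This is what makes large data accessible.

**Proof.** Equation (5) is $\sigma m_t=(D-n)\psi+g(0)Y$. Also $D_t\psi=(D+n)m_t$ and $(D+n)Y=n\psi$. Hence $\sigma D_t\psi=D^2\psi+(ng(n)-n_x)\psi$. Since $2\lambda=\sigma s$, this gives

$$\sigma(D_t+sD)\phi=D^2\phi+(ng(n)-\lambda^2-n_x)\phi.$$

Divide by $\sigma$ and take the product with $\phi$. Using $\operatorname{Re}(\lambda^2/\sigma)=a|\lambda|^2$, $\rho=H-n$ and $n^2+n_x=1-Y\cdot\psi$, we obtain (10). Then (11) follows from

$$\partial_x(\phi\cdot\sigma^{-1}f)-a|f|^2=\partial_x(\phi\cdot\sigma^{-1}D\phi)-a|D\phi|^2-a\big(n_x+(p-n)^2\big)|\phi|^2.\qquad∎$$

Although $\psi$ vanishes on walls, it controls $m$ if the weight is too steep for walls or moves faster than they do.

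**Lemma 3.** *Let $\omega=\omega(x-\gamma(t))>0$ satisfy $(2\kappa-\eta)\omega\le\omega'\le2\kappa\omega$, where $0\le\eta\le\kappa$. For $m_0\in\mathcal M_s$ put $I=\int\omega u$ and $J=\int\omega|\psi|^2$. Suppose that either $2\kappa-\eta>2\nu$, or we are in the nanowire case with $\inf\dot\gamma>s_{\rm w}$. Then*

$$I(t)\le I(0)+CJ(t)+C\int_0^te^{-c(t-t')}J(t')\,dt'. \tag{12}$$

**Proof.** Integrating $\omega u_x=\omega(Y\cdot\psi-\nu|Y|^2)$ gives $(2\kappa-\eta)I\le2\nu I+\sqrt{2IJ}$. This settles the first case.

In the second case, (9) with $\zeta=\sigma^{-1}$ turns $u_t=Y\cdot m_t$ into

$$u_t+s_{\rm w}u_x=\partial_x(Y\cdot\sigma^{-1}\psi)-an|\psi|^2+s_{\rm w}Y\cdot\psi.$$

Thus $\dot I\le-\kappa(\dot\gamma-s_{\rm w})I+C\sqrt{IJ}+aJ\le-cI+CJ$. ∎

### 2.2 Coercivity of the dissipation

The next two lemmas are needed only for the results with large damping. They concern an arbitrary smooth map $m:\mathbb R\to\mathbb S^2$, with $\nu=1$ and $\phi=e^{\lambda x}\psi$.

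**Lemma 4.** *There is an absolute constant $\varepsilon_0\in(0,\frac12]$ with the following property. Let $p=1$, $|\lambda|\le1$, $\kappa\ge\frac14$, and put $q=|\psi|^2/(1+|\psi|^2)$. Then there is a function $G$ with $G^2\le C(u+q)$ and*

$$\tfrac12|f|^2\ge2\varepsilon_0(u+q)|\phi|^2+\partial_x(G|\phi|^2). \tag{13}$$

**Proof.** Put $\tilde f=e^{-\lambda x}f=(D+\lambda+u)\psi$. Then

$$q'=-2(\kappa+u)q(1-q)+2(1-q)^2\psi\cdot\tilde f,$$

$$(u-Y\cdot\psi)'=Y\cdot(\lambda+2)\psi-|Y|^2-n|\psi|^2-Y\cdot\tilde f.$$

Let $G_0=172q+(1-q)(u-Y\cdot\psi)$. Since $(1-q)|\psi|=\sqrt{q(1-q)}$, we have $G_0^2\le C(u+q)$. The terms of $2uG_0-G_0'$ that do not contain $\tilde f$ sum to at least

$$344uq+85q(1-q)+(2u^2+|Y|^2)(1-q)+nq-13|Y|\sqrt{q(1-q)}.$$

Here $2u^2+|Y|^2\ge2u$, and the last term has modulus at most $u+85q(1-q)$. So the sum is at least $u+q$.

After multiplication by $|\phi|^2$, the terms containing $\tilde f$ are bounded by $C\sqrt q\,|\phi||f|$. Since $(|\phi|^2)'=-2u|\phi|^2+2\phi\cdot f$, we obtain

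$$-(G_0|\phi|^2)'\ge\tfrac12(u+q)|\phi|^2-C_1|f|^2$$

with an absolute constant $C_1\ge1$. Divide by $2C_1$. ∎

**Lemma 5.** *For $H$ in a compact subset of $(0,2)$ there is $c>0$ such that $\int|f|^2\ge c\int|\phi|^2$ whenever $p=H/2$, $|\lambda-H/2|\le c$ and $\phi\in L^2$.*

**Proof.** Otherwise there are $H_j\to H\in(0,2)$, $\lambda_j\to H/2$ and maps $m_j$ with $j\|f_j\|_2<\|\phi_j\|_2$. Fix $0<\ell<\min(H,2-H)$. Comparing integrals over $x_j$ shows that some $x_j$ satisfies

$$\int e^{-\ell|x-x_j|}\big(|\phi_j|^2+j^2|f_j|^2\big)\,dx<\frac4\ell|\phi_j(x_j)|^2.$$

Translate $x_j$ to 0, and put $r_j=|\psi_j(0)|$ and $w_j=|\phi_j|/r_j$. Then

$$|w_j'+(H_j/2-n_j)w_j|\le|f_j|/r_j\to0\quad\text{in }L^2_{\rm loc}.$$

Along a subsequence $n_j\to n$ weakly-$*$, and locally uniformly

$$w_j\to w=\exp\int_0^x(n-H/2),\qquad\text{where}\quad\int e^{-\ell|x|}w^2<\infty.$$

This integrability excludes two behaviours:

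- (a) $n$ has a limit $\ge\min(1,H)$ at $+\infty$;
- (b) $w\ge ce^{-Hx/2}$ near $-\infty$.

If $r_j\to\infty$, divide (9) with $\zeta=1$ by $r_j^2$ and pass to the limit in distributions. This gives $n=0$, hence (b).

If $r_j$ is bounded, a subsequence of $m_j$ converges in $C^1_{\rm loc}$ to a solution of the damped pendulum equation

$$Dm_x+Hm_x+(H-n)Y=0,$$

with $|\psi|=|\psi(0)|e^{-Hx/2}w$. The energy $E=\frac12|m_x|^2-\frac12|Y|^2-H(1+n)$ satisfies $E'=-H|m_x|^2\le-2HE$. By LaSalle's principle, $m_x\to0$ and $n$ tends to $1$, $H$ or $-1$ at $+\infty$. As (a) is excluded, the limit is $-1$, so $E\ge0$.

If $E\equiv0$, then $m\equiv-e_3$ and (b) holds. Otherwise $E\ge ce^{-2Hx}$ near $-\infty$. Then $|\psi|\ge ce^{-Hx}$ there, and (b) holds again. Every case is contradictory. ∎

## 3 Precessing domain walls

This section concerns the nanowire case. Put $\tilde m(\xi,t)=\mathcal R_{-\Omega_{\rm w}t}\,m(\xi+s_{\rm w}t,t)$. Since $g(0)/\sigma=s_{\rm w}+\mathrm i\Omega_{\rm w}$, we have

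$$|\tilde m_t|=|\sigma^{-1}(D-n)\psi+s_{\rm w}\psi|. \tag{14}$$

For $s=s_{\rm w}$ the quantity

$$\Delta=|\lambda|^2+1-H=\frac{\alpha^2H^2}{4(1+\alpha^2)}+1-H \tag{15}$$

has the roots $H_*$ and $H^*=2|\sigma|/(|\sigma|-1)$. In particular, $\Delta>0$ for $H<H_*$.

### 3.1 Stability up to the critical field

**Theorem 1.** *Let $\alpha>0$, $0\le H<H_*$ and $s=s_{\rm w}$. Write $\|v\|_{(j)}=\|(1+e^{\kappa\xi})v\|_{H^j}$. If $\varepsilon=\|m_0-m_{\rm w}\|_{(1)}$ is sufficiently small, there is a wall $m_\infty$ such that*

$$\|\tilde m(t)-m_\infty\|_{(1)}\le C\varepsilon e^{-ct}.$$

**Remark 1.** Since $\kappa<1$, the admissible data include maps equal to $e_3$ for large $x$. For $1<H<H_*$ we have $s_{\rm w}>s_*$, so the wall is selected as a pushed front.

**Proof.** The field $Y$ is a Lipschitz function of $m$. Hence, for any wall $m_\infty$,

$$\|\psi\|_{(0)}\le C\|\tilde m-m_\infty\|_{(1)}\le C\big(\|\tilde m-m_\infty\|_{(0)}+\|\psi\|_{(0)}\big). \tag{16}$$

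Consider an interval $[0,T]$ on which $\|\tilde m-m_{\rm w}\|_{(1)}$ stays below a small fixed constant. Then $1-Hn\ge\frac12$ for $\xi\le0$. For $\xi\ge0$ we have $1-Hn\ge-1$ and $|\psi|\le|\phi|$. Applying (10) with the speeds $0$ and $s_{\rm w}$ gives

$$\frac1{2a}\frac d{dt}\|\psi\|_2^2\le-\|D\psi\|_2^2-\tfrac12\|\psi\|_2^2+\tfrac32\|\phi\|_2^2+\int|\psi|^3,$$

$$\frac1{2a}\frac d{dt}\|\phi\|_2^2\le-\|D\phi\|_2^2-\Delta\|\phi\|_2^2+\int|\psi||\phi|^2.$$

The cubic terms are absorbed using $\int|\psi||v|^2\le C\|\psi\|_2(\|v\|_2^2+\|Dv\|_2^2)$. Thus $Q=\|\psi\|_2^2+3\Delta^{-1}\|\phi\|_2^2$ satisfies

$$\dot Q\le-c\big(Q+\|D\psi\|_2^2+\|D\phi\|_2^2\big).$$

So $Q$ decays exponentially. By (14) and the Cauchy-Schwarz inequality on unit time intervals, $\int_t^T\|\tilde m_t\|_{(0)}\le C\varepsilon e^{-ct}$.

By (16), $\|\tilde m-m_{\rm w}\|_{(1)}\le C\varepsilon$ on $[0,T]$, so for small $\varepsilon$ we may take $T=\infty$. Then $\tilde m$ converges exponentially in $\|\cdot\|_{(0)}$. The limit is nonconstant and solves $m_\xi=-Y$, so it is a wall. Apply (16) once more. ∎

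### 3.2 Arbitrary steep data

**Theorem 2.**

*(a) Let $\alpha>0$, $0<H\le2$ and $s=H/\sqrt{1+\alpha^2}$. Every $m_0\in\mathcal M_s$ gives a solution with $|m(x,t)-e_3|\le Ce^{-\kappa(x-st)}$.*

*(b) For every $H_0>0$ there is $\alpha_1$ such that the following holds for $\alpha\ge\alpha_1$, $H_0\le H<H_*$ and $s=s_{\rm w}$. For every $m_0\in\mathcal M_s$ there is $m_\infty$, either a wall or $e_3$, with*

$$\|e^{\kappa\xi}(\tilde m(t)-m_\infty)\|_{H^1}\le Ce^{-ct}.$$

*If $m_\infty=e_3$, then $\limsup X_\delta(t)/t\le s_{\rm w}-c/\kappa$ for all $\delta>0$.*

**Proof.** (a) Here $|\lambda|=H/2$. For $p=H/2$ the last term of (11) vanishes, so $J=\|\phi\|_2^2$ is nonincreasing. Since $s>s_{\rm w}$, Lemma 3 with $\omega=e^{2\kappa(x-st)}$ bounds $I$. Sobolev's inequality gives $\sup\omega u\le C(I+J)$.

(b) We claim that

$$\frac d{dt}\|\phi\|_2^2\le-c\big(\|\phi\|_2^2+\|f\|_2^2\big).$$

If $H\ge2-\varepsilon_0$, take $p=1$. The last bracket in (11) is $\Delta-(2-H)u$. For $\alpha\ge1$ Lemma 4 applies, and integrating (13) gives the claim.

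If $H_0\le H\le2-\varepsilon_0$, take $p=H/2$. The bracket is $-H^2/(4(1+\alpha^2))$. As $\alpha\to\infty$ it tends to zero and $\lambda\to H/2$, both uniformly in $H$. So Lemma 5 gives the claim.

As in Theorem 1, the claim and (14) yield exponential convergence in the weighted $H^1$ norm to a solution of $m_\xi=-Y$. The limit $-e_3$ is excluded because $e^{\kappa\xi}(m_\infty-e_3)\in L^2$. The last assertion follows from Sobolev's inequality. ∎

## 4 Pulled fronts

In this section $s=s_*$. By (3),

$$|\lambda|^2=\rho(1),\qquad g(1)-\lambda^2=\mathrm i\sigma\Omega_*. \tag{17}$$

**Theorem 3.** *There is an absolute constant $\alpha_0$ with the following property. Assume one of these conditions:*

- *(i) the nanowire case with $\alpha>0$ and $H\ge2$;*
- *(ii) the nanowire case with $\alpha\ge\alpha_0$ and $H>H_*$;*
- *(iii) general parameters with $\rho(1)>0$ and*

$$n\rho(n)+\frac{1-n^2}{2}\Big(\frac{|\sigma|}{\alpha}|g'(n)|-\rho'(n)\Big)\le\rho(1)\qquad\text{for all }n\in[-1,1]. \tag{18}$$

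*Put $z=x-s_*t+\frac3{\alpha s_*}\log t$. Then there is a continuous function $A:\mathcal M_{s_*}\to\mathbb C$ such that the following hold.*

*(a) For every $m_0\in\mathcal M_{s_*}$, as $t\to\infty$ and uniformly in $z\ge0$,*

$$m_1+\mathrm im_2=e^{-\lambda z+\mathrm i\Omega_*t+\frac{3\mathrm i}{2\alpha}\log t}\Big(A(m_0)\,z\,e^{-\sigma z^2/4t}+O(1)+o(1)z\Big), \tag{19}$$

*and $|m-e_3|\le C(1+z)e^{-\kappa z}$.*

*(b) The set $\{A\ne0\}$ is open and dense in $\mathcal M_{s_*}$. It is also relatively open and dense among the data equal to $e_3$ for large $x$.*

*(c) If $A(m_0)\neq0$, there is $\delta_0(m_0)>0$ such that for $0<\delta\le\delta_0$,*

$$X_\delta(t)=s_*t-\frac3{\alpha s_*}\log t+O(1).$$

**Remark 2.**

1. Since $H_*\to2$ as $\alpha\to\infty$, Theorem 1 shows that the constant 2 in (i) cannot be lowered.
2. For any $\alpha,\mu,\beta,c_{\rm cp}$, condition (iii) holds once $-h$ is large. Indeed, the two sides of (18) differ by $(1-n)(-h+O(1))$.
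3. Condition (iii) also holds for $c_{\rm cp}=0$, $\mu>0$, $\alpha^2\ge1/8$ and all $h\le\beta/\alpha$. For such damping it covers the more unstable pole throughout the supercritical regime of [15], where stable wavetrains exist.

The proof couples two estimates. The dissipation controls the solution near the front, whatever it does there. The linear equation ahead of the front in turn controls the energy available for dissipation.

### 4.1 The dissipation inequality

Take $\nu=p=1$ in cases (i) and (ii), and $\nu=0$ in case (iii). We claim that $w=|\phi|$ satisfies

$$\tfrac12(\partial_t+s\partial_x)w^2+d^2\le\partial_xj,\qquad |j|\le Cwd,\qquad|f|\le Cd \tag{20}$$

for some functions $d\ge0$ and $j$.

In the nanowire case the last bracket of (11) equals $(H-2)u$. For $H\ge2$ we can therefore take $d^2=a|f|^2$ and $j=\phi\cdot\sigma^{-1}f$.

In case (ii) with $H<2$, choose $\alpha_0\ge1$ so large that $2-H_*\le\varepsilon_0$. Lemma 4 then applies and gives (20) with

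$$d^2=\tfrac a2|f|^2+a\varepsilon_0(u+q)w^2,\qquad j=\phi\cdot\sigma^{-1}f-aGw^2.$$

In case (iii), differentiating (5) gives

$$\sigma(D_t+sD)\phi=D^2\phi+(ng-\lambda^2)\phi-(Y\cdot\phi)g'Y.$$

For $\zeta\in\mathbb C$ we have $-(Y\cdot\phi)(\phi\cdot\zeta Y)\le\frac12(|\zeta|-\operatorname{Re}\zeta)|Y|^2|\phi|^2$. Taking $\zeta=g'/\sigma$ and using (18), we obtain (20) with $d$ and $j$ as in case (i).

Since $f=D\phi+\nu u\phi$ and $u\ge0$, in all cases

$$w_x\le Cd\quad\text{a.e.},\qquad|D\phi|\le C(w+d). \tag{21}$$

Moreover, either $\kappa>\nu$, or we are in the nanowire case with $s_*>s_{\rm w}$. For $\nu=1$ this holds because $\kappa>1$ for $H>2+\alpha^{-2}$, while (15) gives $s_*>s_{\rm w}$ for $H_*<H<H^*$, and $H^*>2+\alpha^{-2}$.

### 4.2 The logarithmic frame

Fix $\eta\in(0,\kappa/2]$ so small that $C\eta\le s/4$ for the constant in (8), and that $2\kappa-\eta>2\nu$ if $\kappa>\nu$. For large $L$ and $x_0$, to be chosen in this order, put

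$$R=L^3,\qquad t_0=R^3e^{\kappa L},\qquad\varepsilon=t_0^{-1/2},\qquad\theta=1+t/t_0,$$

$$\gamma=x_0+st-\frac3{2\kappa}\log\theta,\qquad y=x-\gamma(t),\qquad b=s-\dot\gamma=\frac3{2\kappa t_0\theta}.$$

Until the end of §4.4, constants depend only on the parameters of (1). In particular, they are independent of $L$, $x_0$, $T$ and the datum.

Multiply $w,d$ by $\theta^{3/2}e^{-\kappa x_0}$ and $j$ by its square, keeping their names. Then $w=e^{\kappa y}|\psi|$, and in the variables $(y,t)$,

$$\tfrac12(\partial_t+b\partial_y)w^2+d^2\le\partial_yj+\kappa bw^2. \tag{22}$$

With $\chi=e^{-y_+/R}$, $\omega=e^{2\kappa y-\eta y_+}$ and $I,J$ as in Lemma 3, define

$$\mathcal F=\int\chi^2w^2,\qquad\mathcal D=\int\chi^2d^2,\qquad\mathcal E=I+J.$$

For large $L$ we have $\dot\gamma\ge s/2$ and $J\le\mathcal F$, and (12) holds with uniform constants. Also

$$\sup\omega u+\int\omega|m_x|^2\le C\mathcal E.$$

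Fix $\varepsilon_1\le1$ such that $\mathcal E\le\varepsilon_1$ implies $n\ge\frac12$ on $y\ge0$.

Let $\chi_0$ be a smooth cutoff that increases from 0 on $y\le0$ to 1 on $y\ge1$. Set

$$W=\chi_0(y)\,e^{\lambda(x-st-x_0)-\mathrm i\Omega_*t}\,U,\qquad\text{so that}\quad|W|=\theta^{-3/2}\chi_0e^{\kappa y}|Y|.$$

Choose $x_0$ so large that at $t=0$

$$\mathcal F+\mathcal E+\int e^{\eta y}|m_x|^2\le\varepsilon^2,\qquad\|W\|_\infty+\int_0^\infty(1+y)|W|\le\varepsilon. \tag{23}$$

One value of $x_0$ serves for a whole bounded subset of $\mathcal M_s$. We now work on an interval $[0,T]$ on which $\mathcal E\le\varepsilon_1$, and improve this bound.

**Behind the front.** We have $\int e^{\eta y}u\le C$. Inequality (8) with the weight $e^{\eta y}$ gives

$$\frac d{dt}\int e^{\eta y}|m_x|^2\le-\frac{\eta s}4\int e^{\eta y}|m_x|^2+C.$$

Hence $\int e^{\eta y}|\psi|^2\le C$, and so $\int_{y\le-L}w^2\le Ce^{-3\kappa L/2}$.

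Integrate $w_y\le Cd$ from a point of $[-L-1,-L]$ where $w$ is smallest. For $y\ge-L$ this yields

$$w(y)^2\le Ce^{-3\kappa L/2}+C(y+L+1)\chi(y)^{-2}\mathcal D.$$

Since $J=\int e^{-\eta y_+}w^2$ and $R\ge4/\eta$ for large $L$, we conclude that

$$J\le C(L^2\mathcal D+e^{-\kappa L}). \tag{24}$$

### 4.3 The leading edge

The first two components of (7) give

$$U_t=\sigma^{-1}(U_{xx}+g(1)U)+N_0+\partial_xN_1,$$

where $|N_0|\le C(|m_x|^2+u)$ and $|N_1|\le C\sqrt u\,|m_x|$. By (17), $W$ solves on $y>0$ the Dirichlet problem

$$W_t=\sigma^{-1}W_{yy}-bW_y+F,\qquad F=F_0+\partial_yF_1.$$

The source consists of the weighted terms $N_0,N_1$ and of commutator terms, which are linear in $U$ and supported in $[0,1]$. Since $e^{(\kappa+\eta)y}\le\omega$ for $y\ge0$ and $\mathcal E\le1$,

$$|F|_\eta:=\|e^{\eta y}F_0\|_1+\|e^{\eta y}F_1\|_2\le C\theta^{-3/2}\mathcal E^{1/2}. \tag{25}$$

The Dirichlet semigroup $S(\tau)$ of $\sigma^{-1}\partial_y^2$ has the kernel

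$$\mathcal G(y,y',\tau)=\Big(\frac\sigma{4\pi\tau}\Big)^{1/2}\Big(e^{-\sigma(y-y')^2/4\tau}-e^{-\sigma(y+y')^2/4\tau}\Big).$$

It is odd in $y$ and in $y'$. Therefore

$$\frac{|\mathcal G|}{\min(y',\sqrt\tau)}+|\partial_{y'}\mathcal G|\le\frac C\tau\min\Big(1,\frac y{\sqrt\tau}\Big)e^{-c(y-y')^2/\tau}.$$

For $|F|_\eta\le1$ this implies

$$\|S(\tau)F\|_1\le C\tau^{-1/2},\qquad\|S(\tau)F\|_2\le C\tau^{-3/4},$$

and, on separating $y'\le y/2$ from $y'\ge y/2$,

$$|S(\tau)F|(y)\le C\begin{cases}\tau^{-3/4},&\tau\le1,\\ \tau^{-3/2}\big(1+ye^{-cy^2/\tau}\big),&\tau\ge1.\end{cases} \tag{26}$$

With $\|V\|_\sharp=\sup_{y>0}|V|/(1+y)$, it also implies

$$\|S(\tau)V_y\|_1\le C\tau^{-1/2}\|V\|_1,\qquad\|S(\tau)V_y\|_\sharp\le C\min\big(\tau^{-1/2}\|V\|_\sharp,\ \tau^{-3/2}\|V\|_1\big).$$

We estimate the terms of Duhamel's formula

$$W(t)=S(t)W(0)+\int_0^tS(t-t')(F-bW_y)(t')\,dt' \tag{27}$$

in the norm

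$$\|W\|_T=\sup_{t\le T}\big(\theta^{3/2}\|W\|_\sharp+\varepsilon\theta^{1/2}\|W\|_1\big).$$

Call $t'$ *recent* if $t-t'\le t_0\theta(t)/2$, and *early* otherwise. For recent times, $\theta(t')\ge\theta(t)/2$. For early times we use $\int_0^\infty\theta^{-3/2}=2t_0$. The contributions are as follows.

- By (23), the initial term has norm at most $C\varepsilon$.
- By (25), the term with $F$ has norm at most $C$. Its early part contributes only $C(t_0\theta)^{-3/2}t_0=C\varepsilon\theta^{-3/2}$ to $\|W\|_\sharp$.
- For the drift, $b\|W\|_1\le C\varepsilon\theta^{-3/2}\|W\|_T$. Its $L^1$ norm and its early part are thus estimated as for $F$, with an extra factor $\varepsilon\|W\|_T$. Its recent part contributes at most $C\varepsilon\theta^{-2}\|W\|_T$ to $\|W\|_\sharp$.

So the drift operator has norm at most $C\varepsilon$, and for large $L$ the Neumann series for (27) converges in $\|\cdot\|_T$. The same series converges to $W$ in $L^\infty(0,T;L^2)$, since (27) is a Volterra equation with an integrable kernel. Hence

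$$\|W\|_T\le C, \tag{28}$$

and $W$ equals the recent part of the $F$ term up to $O(\varepsilon(1+y)\theta^{-3/2})$.

Put $k(\tau)=\min(\tau^{-3/4},R^{3/2}\tau^{-3/2})$, so that $\|k\|_1\le CR^{1/2}$, and write $*$ for convolution over $[0,t]$. Since $\|\chi(1+y)\|_{L^2(0,\infty)}\le CR^{3/2}$, we obtain

$$\theta^{3/2}\|\chi W\|_2\le Ck*\mathcal E^{1/2}+C\varepsilon R^{3/2}.$$

By the Cauchy-Schwarz inequality,

$$\theta^3\|\chi W\|_2^2\le CR^{1/2}\,k*\mathcal E+Ce^{-\kappa L}. \tag{29}$$

### 4.4 Closing the estimates

Multiply (9) with $\zeta=1$ by $\chi_0^2\chi^2e^{2\kappa y}$ and integrate. Using $n\ge\frac12$ on $y\ge0$ and (21), we find

$$\int\chi_0^2\chi^2w^2\le C\theta^{3/2}\|\chi W\|_2(\mathcal F+\mathcal D)^{1/2}.$$

The rest of $\mathcal F$ is at most $CJ$. By Young's inequality, (24) and (29),

$$\mathcal F\le C\big(L^2\mathcal D+e^{-\kappa L}+R^{1/2}k*\mathcal E\big). \tag{30}$$

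Next multiply (22) by $\chi^2$ and integrate. Since $|j|\le Cwd$, $|\chi'|\le\chi/R$ and $b\le CR^{-2}$, we get

$$\dot{\mathcal F}+R^{-2}\mathcal F+\mathcal D\le CR^{-2}\mathcal F. \tag{31}$$

For $v\ge0$ define the maximal time average

$$[v]=\sup_{t\le T}R^{-2}\int_0^te^{-(t-t')/R^2}v(t')\,dt'.$$

Convolutions commute, so $[k*v]\le\|k\|_1[v]$, and likewise for the kernel in (12).

Put $Z=L^2[\mathcal D]+e^{-\kappa L}$. By (12), (23) and (24), $[\mathcal E]\le CZ$. By (30), $[\mathcal F]\le CRZ$. Integrating (31) therefore gives

$$\sup_{[0,T]}\mathcal F+L^6[\mathcal D]\le C\varepsilon^2+C[\mathcal F]\le CL^5[\mathcal D]+CL^3e^{-\kappa L}.$$

For large $L$ the term with $[\mathcal D]$ is absorbed. With $J\le\mathcal F$ and (12), we obtain

$$\sup_{[0,T]}\mathcal E\le CL^3e^{-\kappa L}.$$

Fix $L$ so large that this is less than $\varepsilon_1/2$. By continuity, $\mathcal E\le\varepsilon_1$ for all times, and (25) and (28) hold with $T=\infty$.

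As $t\to\infty$ we have $z=y+O(1)$. Since $n\ge\frac12$ for $y\ge0$, (28) yields the bound $|m-e_3|\le C(1+z)e^{-\kappa z}$ of Theorem 3(a).

### 4.5 Asymptotics and genericity

Constants may now depend on $t_0$ and $x_0$. In (27), the times $t'\ge t/2$ contribute $O(t^{-3/2})$ through $F$, because the right side of (26) is integrable in $\tau$ uniformly in $y$. They contribute $O((1+y)t^{-2})$ through the drift.

For $t'\le t/2$, the functions

$$t^{3/2}\,\frac{\mathcal G(y,y',t-t')}{yy'}\qquad\text{and}\qquad t^{3/2}\,\frac{\partial_{y'}\mathcal G(y,y',t-t')}{y}$$

are bounded. For fixed $y',t'$ both equal $c_\sigma e^{-\sigma y^2/4t}+o(1)$ uniformly in $y$, where $c_\sigma=\sigma^{3/2}/(2\sqrt\pi)$. Dominated convergence, justified by (25) and (28), gives

$$t^{3/2}W=c_\sigma M\,y\,e^{-\sigma y^2/4t}+O(1)+o(1)y,$$

$$M=\int_0^\infty yW(y,0)\,dy+\int_0^\infty\!\!\int_0^\infty(yF_0-F_1+bW)\,dy\,dt. \tag{32}$$

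The function $ye^{-\sigma y^2/4t}$ is Lipschitz in $y$ uniformly in $t$, so we may replace $y$ by $z$. Also $e^{-\lambda(x-st)}=e^{-\lambda z}t^{3/2+3\mathrm i/(2\alpha)}$. This proves (19) for $y\ge1$, with $A=c_\sigma e^{\lambda x_0}M$. For bounded $z$, (19) is trivial. Formula (19) itself shows that $A$ does not depend on $x_0$ or $\chi_0$.

If $A\ne0$, fix $z_1$ such that $|A|z_1$ exceeds the $O(1)$ bound in (19) by 2. Then $|U|\ge e^{-\kappa z_1}$ at $z=z_1$ for all large $t$. Together with the upper bound this proves (c).

It remains to prove continuity and (b). Let $m_0^j$ be bounded in $\mathcal M_s$ and converge to $m_0\in\mathcal M_s$ in $C^3(\mathbb R)$. We claim that

$$A(m_0^j)-A(m_0)=c_\sigma\int_0^\infty xe^{\lambda x}(U_0^j-U_0)\,dx+o(1). \tag{33}$$

Use the same $x_0$ for all $j$. The bound on first moments gives $e^{\lambda x}(U_0^j-U_0)\to0$ in $L^1(0,\infty)$. The first term of (32) therefore produces the right side of (33).

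By Lemma 1 and (25), $F_0^j$ and $F_1^j$ converge in $L^1((1+y)dy)$ for each $t$. Then (27) and Gronwall's lemma give $W^j(t)\to W(t)$ in $L^1$. The inner integrals in (32) are $O(\theta^{-3/2})$ uniformly in $j$, so the double integrals converge. This proves (33).

By (33), $A$ is continuous on $\mathcal M_s$, and so $\{A\ne0\}$ is open. Suppose $A(m_0)=0$. Take $\vartheta\in C_c^\infty(0,1)$ with $\int\vartheta=1$, fix $\delta>0$, and for large $j$ put

$$U_0^j=U_0+\delta j^{-1}e^{-\lambda x}\vartheta(x-j).$$

On $[j,j+1]$ let the third component be $(1-|U_0^j|^2)^{1/2}$. Then $\|m_0^j-m_0\|_{\mathcal M}\le C\delta$ and $m_0^j\to m_0$ in $C^3$. By (33), $A(m_0^j)\to c_\sigma\delta\neq0$. Since $\delta$ is arbitrary and the perturbations have compact support, both density statements follow. This completes the proof of Theorem 3. ∎

## 5 Bound states of domain walls

We return to the nanowire case and show that Theorem 2(b) needs a restriction on the damping.

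**Theorem 4.** *Let $\alpha>0$ and let $N$ be odd. For all sufficiently small $H>0$, equation (1) has a solution $\mathcal R_{\Omega t}\,m_N(x-st)$ with $m_N(\pm\infty)=\pm e_3$ whose profile crosses the equator exactly $N$ times. Its speed and frequency satisfy*

$$s+\mathrm i\Big(\Omega-\frac\beta\alpha\Big)=\frac H{N\alpha+\mathrm i}+o(H).$$

**Remark 3.** The profile approaches $e_3$ at the exponential rate $1+o(1)$, so it is steep in the sense of Theorem 2. For $1<N<\alpha^{-2}$ and small $H$ it is faster than the single wall. For $\alpha=1/N$ its speed is $H/2+o(H)$, so the limit in Theorem 2(a) is then sharp within a factor of two. We make no claim that these structures are stable.

**Proof.** Write $s+\mathrm i(\Omega-\beta/\alpha)=HZ$ with $Z=Z_1+\mathrm iZ_2$. In terms of $\psi_\pm=m'\pm Y$, the profile equation is

$$D\psi_\pm=\pm n\psi_\pm+HB,\qquad B=-\sigma Z_1m'+(\mathrm i\sigma Z_2-1)Y.$$

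Let $\langle\cdot,\cdot\rangle$ be the Hermitian product on the tangent plane, linear in its first argument. Then $Q=\langle\psi_+,\psi_-\rangle$ satisfies

$$Q'=H\big(\langle B,\psi_-\rangle+\langle\psi_+,B\rangle\big). \tag{34}$$

For $H=0$, the set $\{Q=0\}$ consists of the hyperbolic equilibria $\pm e_3$, the ascending orbits $m'=-Y$ and the descending orbits $m'=Y$. These orbits form the stable and unstable manifolds of the equilibria. On each of them $\int|Y|^2=2$.

The bracket in (34) thus integrates to $4(1-\sigma Z)$ along an ascending orbit and to $-4(1+\bar\sigma Z)$ along a descending one. The sums over alternating transitions starting from $-e_3$ are

$$\Sigma_{2k}=-8k\alpha Z,\qquad\Sigma_{2k+1}=4\big(1-((2k+1)\alpha+\mathrm i)Z\big).$$

Choose a closed disc centred at $Z_N=1/(N\alpha+\mathrm i)$ on which $\Sigma_1,\dots,\Sigma_{N-1}$ do not vanish. All limits $H\to0$ below are uniform on this disc.

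Follow an orbit in the unstable manifold of $-e_3$, so that $Q(-\infty)=0$, and take balls of small radius $r$ about the equilibria in phase space. Outside the balls we use continuous dependence over bounded intervals. Inside, hyperbolicity gives $\int(|m'|^2+|Y|^2)\le Cr^2$ along any orbit segment, however long. Each visit therefore changes $Q/H$ by $O(r^2)$.

After $k$ transitions, $Q/H=\Sigma_k+O(r^2)+o(1)$. For $k<N$ this is bounded away from zero, so the orbit cannot converge to the equilibrium and must leave the ball. Since $Q=O(H)$, it leaves near an outgoing orbit of the system with $H=0$, and so makes the next transition.

By induction the orbit has an $N$-th equator crossing. These crossings are transverse, so they depend continuously on $Z$. As $r$ is arbitrary, the value of $Q$ at the $N$-th crossing satisfies

$$Q^u/H=\Sigma_{N-1}+2(1-\sigma Z)+o(1).$$

An orbit in the stable manifold of $e_3$ has $Q^s/H=-2(1-\sigma Z)+o(1)$ at its last crossing. Hence

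$$(Q^u-Q^s)/H\to\Sigma_N=4(1-Z/Z_N).$$

By the Brouwer degree, $Q^u=Q^s$ for some $Z=Z_N+o(1)$.

At both crossings we can write $m'=-\zeta Y$ with $\zeta\in\mathbb C$ near 1. There $Q=(\zeta-1)(\bar\zeta+1)$, which is locally invertible at $\zeta=1$. So the two orbits have the same $\zeta$, and they coincide after a translation and a rotation about $e_3$. ∎
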